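\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}

\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ct}{\mathcal T}
\newcommand{\cl}{\mathcal L}
\newcommand{\ce}{\mathcal E}
\newcommand{\J}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Rho}{\mathsf P}

\begin{document}
\title[A short proof of the holonomy characterisation]{A short proof of
the holonomy characterisation of Fefferman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Gover showed that a conformal manifold whose standard tractor
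bundle carries a parallel orthogonal complex structure is locally the
Fefferman space of a CR manifold. We give a short proof, valid in every
signature. In a unitary tractor frame, the vanishing of the curvature on
the canonical null line amounts to three structure equations. These
define the CR structure, and two traces of them give Lee's formula for
the Fefferman metric. No Cartan connection is built on the leaf space and
no normalisation condition has to be verified.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
The Fefferman space of a non--degenerate CR manifold of hypersurface type
is a circle bundle with a natural conformal structure. It was introduced
in \cite{Fefferman} for strictly pseudoconvex boundaries, and extended to
abstract CR manifolds in \cite{BDS} by means of the Chern--Moser
connection \cite{CM}. Lee \cite{Lee} found a formula for the metric in
terms of Webster's pseudo--Hermitian invariants \cite{Webster}. In the
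tractor description of \cite{CG08}, the standard tractor bundle of a
Fefferman space comes with a parallel orthogonal complex structure.

The main theorem of \v Cap and Gover in \cite{CG10} is the local
converse: every conformal manifold with such a complex structure, that
is, with unitary conformal holonomy, arises in this way. Their proof
reduces the conformal Cartan bundle to a special unitary one. Since the
vector field $k$ underlying the complex structure inserts trivially into
the Cartan curvature, the reduced connection descends to the leaf space
of $k$. The main step is then to show that the result is the normal CR
connection, by comparing two Kostant codifferentials.

A second route, taken by Leitner in \cite{Leitner}, is to check the
hypotheses of Sparling's characterisation and to invoke Graham's proof of
it \cite{Graham}. The work then lies in curvature computations for a
metric with an isotropic Killing field. Extensions to partially
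integrable structures, based on the Levi--Civita and Webster connections,
are given in \cite{Leitner05} and \cite{TC}.

The proof in this article uses very little of the curvature. The tractor
curvature $\Om$ annihilates the canonical null tractor $X$, and by the
first Bianchi identity its complex trace vanishes. Written in a unitary
frame, the equation $\Om X=0$ shows at once that the leaf space is an
integrable, non--degenerate CR manifold. The metric is then known up to a
single one--form, and taking two traces of the same equation determines
that form. The outcome is Lee's formula. Thus we need neither principal
bundles nor codifferentials, we never prove that $k$ inserts trivially
into $\Om$, and the Cotton tensor does not occur in the proof.

Several ingredients are borrowed. Aiming for Lee's description of the
metric is the strategy of \cite{Graham}. The argument for Lemma
\ref{2.2} is that of \cite{Leitner}, and we give it in full. The
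structure equations have the form of those in \cite{CM}, and the two
traces correspond to the two conditions in the intrinsic construction of
the metric in \cite{Lee}. What we add is the observation that the
conformal tractor connection supplies these equations directly, and that
they suffice for the whole theorem. In the last section we also derive
the conformally invariant form of Sparling's criterion from \cite{CG10},
without using BGG sequences.

Basic conformal tractor calculus is taken from \cite{BEG}. Apart from
this, the proof of the main theorem uses the Webster connection and the
construction of Fefferman spaces in \cite{CG08}. The facts needed are
stated in \ref{2.1}, \ref{2.4} and \ref{2.5}, respectively. All
constructions are local, and we shrink domains without comment.

\section{The characterisation by a unitary frame}\label{2}

\subsection{Adapted frames}\label{2.1}
Let $(M,[g])$ be a conformal manifold of dimension at least three. Its
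standard tractor bundle $\ct$ has a metric $h$, a null line subbundle
$\ct^1$, and the normal tractor connection $\nabla$, which preserves $h$.
Put $\ct^0=(\ct^1)^\perp$. For a nowhere vanishing section $X$ of
$\ct^1$, the map $\xi\mapsto\nabla_\xi X$ induces an isomorphism
$TM\to\ct^0/\ct^1$, and $g=h(\nabla X,\nabla X)$ belongs to the conformal
class. There is a unique null tractor $Y$ with $h(X,Y)=1$ and
$h(\nabla X,Y)=0$. The curvature $\Om$ of $\nabla$ satisfies
\begin{equation}\label{curv}
\Om(\xi,\eta)X=0,\qquad
h\big(\Om(\xi,\eta)\nabla_uX,\nabla_vX\big)=C(\xi,\eta,u,v),
\end{equation}
where $C$ is the Weyl tensor of $g$.

For the rest of this section, the signature is $(2p'+1,2q'+1)$, we put
$m=p'+q'$, and $\J$ is a parallel orthogonal complex structure on $\ct$.
We write $\J$ as multiplication by $i$. Then
$\langle u,v\rangle=h(u,v)+ih(u,iv)$ is a parallel Hermitian metric of
signature $(p'+1,q'+1)$, complex linear in $u$.

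The tractor $iX$ lies in $\ct^0$ but not in $\ct^1$. Hence
$iX=\nabla_kX+aX$ for a function $a$ and a nowhere vanishing vector field
$k$, which does not depend on $X$. Replacing $X$ by $e^fX$, where
$df(k)=a$, we arrange that
\begin{equation}\label{scale}
\nabla_kX=iX.
\end{equation}
Now $h(iX,Y)=0$, so $\langle X,Y\rangle=1$. Choose a frame
$E_1,\dots,E_m$ of the complex orthocomplement of $X$ and $Y$ with
$\langle E_\al,E_\be\rangle=\ep_\al\delta_{\al\be}$, where $p'$ of the
signs $\ep_\al$ are $+1$ and $q'$ are $-1$. We call $(X,E_\al,Y)$ an
\emph{adapted frame}. Since $\nabla$ is Hermitian and $\nabla X$ is
$h$--orthogonal to $X$ and $Y$, we can write
\begin{equation}\label{conn}
\begin{aligned}
\nabla X&=i\si X+\textstyle\sum_\be\theta^\be E_\be+i\theta Y,\\
\nabla E_\al&=-\ep_\al\bar\tau^\al X
 +\textstyle\sum_\be\varphi_\al^\be E_\be-\ep_\al\bar\theta^\al Y,\\
\nabla Y&=i\mu X+\textstyle\sum_\be\tau^\be E_\be+i\si Y,
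\end{aligned}
\end{equation}
where the one--forms $\si,\theta,\mu$ are real and the $\varphi_\al^\al$
are imaginary. The first line shows that
$(\si,\theta,\theta^\al,\bar\theta^\al)$ is a coframe and that
\begin{equation}\label{metric}
g=\textstyle\sum_\al\ep_\al|\theta^\al|^2+2\theta\si .
\end{equation}
By \eqref{scale} the dual frame begins with $k$. We denote it by
$(k,\ell,Z_\al,\bar Z_\al)$.

By \eqref{curv}, the covariant exterior derivative of $\nabla X$ is zero.
Computing it from \eqref{conn} and collecting the coefficients of $Y$,
$E_\be$ and $X$ gives the \emph{structure equations}
\begin{align}
d\theta&=i\textstyle\sum_\al\ep_\al\theta^\al\wedge\bar\theta^\al,
 \label{S1}\\
d\theta^\be&=i\si\wedge\theta^\be
 +\textstyle\sum_\al\theta^\al\wedge\varphi_\al^\be
 +i\theta\wedge\tau^\be,\label{S2}\\
d\si&=i\textstyle\sum_\al\ep_\al\theta^\al\wedge\bar\tau^\al
 +i\theta\wedge\mu.\label{S3}
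\end{align}

\subsection{The trace of the connection}\label{2.2}
Only one further property of the curvature is needed.

\begin{lem*}
The complex trace of $\Om$ vanishes. Hence for each adapted frame there
is a real function $\ga$, unique up to an additive constant, such that
\begin{equation}\label{trace}
2i\si+\textstyle\sum_\al\varphi_\al^\al=i\,d\ga.
\end{equation}
\end{lem*}
\begin{proof}
Use $\nabla X$ to identify $TM$ with the $h$--orthocomplement of $X$ and
$Y$. Then $k=iX$, $\ell=iY$, and $\{k,\ell\}^\perp$ is the complex span
$D$ of the $E_\al$. The values of $\Om$ are skew Hermitian and annihilate
$X$. So \eqref{curv} shows that $k$ inserts trivially into $C$, that
$C(\xi,\eta,iu,iv)=C(\xi,\eta,u,v)$ for $u,v\in D$, and that
$$
\tr_\C\Om(\xi,\eta)=i\textstyle\sum_\al\ep_\al C(\xi,\eta,E_\al,iE_\al).
$$
This vanishes for $\eta=k$. For $\eta\in D$, the first Bianchi identity
gives
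\begin{align*}
C(\xi,\eta,E_\al,iE_\al)
&=-C(\xi,E_\al,iE_\al,\eta)+C(\xi,iE_\al,E_\al,\eta)\\
&=C(\xi,E_\al,E_\al,i\eta)+C(\xi,iE_\al,iE_\al,i\eta).
\end{align*}
Multiplying by $\ep_\al$ and summing yields the trace of
$C(\xi,\cdot,\cdot,i\eta)$ over $D$. The null pair $k,\ell$ contributes
nothing to the trace over $TM$, so the two traces agree, and they vanish
because $C$ is trace--free. Thus the two--form $\tr_\C\Om$ annihilates
the hyperplane $\R k\oplus D$, and so it is zero.

The left hand side of \eqref{trace} is the trace of the connection matrix
\eqref{conn}. It is imaginary, and its exterior derivative is
$\tr_\C\Om=0$.
\end{proof}

\subsection{The CR structure on the leaf space}\label{2.3}
Our CR manifolds come with a notion of positive contact form, and
signatures refer to the Levi forms of these. A \emph{unitary coframe} is
a basis $(\theta,\theta^\al)$ of the annihilator of $H^{0,1}$ which
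satisfies \eqref{S1} and in which $\theta$ is a positive contact form.

Restrict $M$ to a flow box of $k$ and let $\psi:M\to N$ be the projection
to the space of flow lines. Let $I$ be the complex span of $\theta$ and
the $\theta^\al$. It is spanned by the components of $\nabla X$ modulo
$\C X$, so it does not depend on the frame. The form
$\theta=-i\langle\nabla X,X\rangle$ depends on the frame only through a
positive factor.

\begin{lem*}
(1) There is a unique CR structure of hypersurface type on $N$ for which
$I$ is the pullback of the annihilator of $H^{0,1}$ and $\theta$ is the
pullback of a positive contact form. It is non--degenerate of signature
$(p',q')$.

\noindent
(2) Given any unitary coframe on $N$, there is an adapted frame for which
$(\theta,\theta^\al)$ is the pullback of that coframe.
\end{lem*}
\begin{proof}
(1) The elements of $I$ annihilate $k$, and $dI\equiv0$ modulo $I$ by
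\eqref{S1} and \eqref{S2}. By Cartan's formula the flow of $k$ preserves
$I$, and by \eqref{S1} it preserves $\theta$. So both descend to $N$.
Identify $N$ with a slice transverse to $k$. There
$(\theta,\theta^\al,\bar\theta^\al)$ is a coframe, so the annihilator of
$I$ is the bundle $H^{0,1}$ of an almost CR structure on $H=\ker\theta$.
It is integrable since $dI\equiv0$ modulo $I$, and \eqref{S1} says that
its Levi form is $\operatorname{diag}(\ep_\al)$.

(2) Multiplying $X$ by a positive function $u$ on $N$ preserves
\eqref{scale} and multiplies $\theta$ by $u^2$. So we may assume that the
given coframe pulls back to $(\theta,\vartheta^\al)$. By \eqref{S1}, both
$(\theta^\al)$ and $(\vartheta^\al)$ are bases for the elements of $I$
that vanish on $\ker d\theta$. Again by \eqref{S1}, the matrix relating
them lies in $U(p',q')$. It can therefore be absorbed into the $E_\al$.
\end{proof}

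\subsection{The normal form of the metric}\label{2.4}
Fix a unitary coframe $(\theta,\theta^\al)$ on $N$. By
\cite[Theorem 1.1]{Webster}, there are unique one--forms $\om_\al^\be$
and $A^\be$ on $N$ such that
\begin{equation}\label{W}
d\theta^\be=\textstyle\sum_\al\theta^\al\wedge\om_\al^\be
 +\theta\wedge A^\be,\qquad
\ep_\be\om_\al^\be+\ep_\al\overline{\om_\be^\al}=0,
\end{equation}
and each $A^\be$ is a combination of the $\bar\theta^\al$. The form
$\om=\sum_\al\om_\al^\al$ is imaginary. The Webster scalar curvature is
$R=\sum_\al\ep_\al\,d\om(Z_\al,\bar Z_\al)$, where $Z_\al,\bar Z_\al$ are
taken from the frame dual to $(\theta,\theta^\al,\bar\theta^\al)$.

Choose an adapted frame as in part (2) of Lemma \ref{2.3}, and then $\ga$
as in Lemma \ref{2.2}. We omit $\psi^*$ from the notation. The vector
fields $Z_\al$ of \ref{2.1} project to those on $N$.

\begin{prop*}
The map $(\psi,\ga):M\to N\times\R$ is a local diffeomorphism which takes
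$k$ to $(m+2)\partial_\ga$, and
\begin{equation}\label{Lee}
g=\sum_\al\ep_\al|\theta^\al|^2+\frac{2}{m+2}\,\theta
\Big(d\ga+i\om-\frac{R}{2(m+1)}\,\theta\Big).
\end{equation}
\end{prop*}
\begin{proof}
Put $t=\sum_\be\tau^\be(Z_\be)$. Subtracting \eqref{W} from \eqref{S2}
gives
$$
0=i\si\wedge\theta^\be
+\textstyle\sum_\al(\om_\al^\be-\varphi_\al^\be)\wedge\theta^\al
+\theta\wedge(i\tau^\be-A^\be).
$$
Evaluate this on $(\xi,Z_\be)$, where $\xi$ is any of $k$, $\ell$,
$\bar Z_\al$, and sum over $\be$. We find that
$im\si+\om-\sum_\be\varphi_\be^\be+it\theta$ vanishes on $\xi$. By
\eqref{trace}, this form is $i$ times
$$
\chi=(m+2)\si-d\ga-i\om+t\theta .
$$
The first three terms of $\chi$ are real, so $\chi(\ell)=0$ shows that
$t$ is real. Then $\chi$ is real, so it vanishes on the $Z_\al$ as well.
Hence
\begin{equation}\label{sigma}
(m+2)\si=d\ga+i\om-t\theta .
\end{equation}

Now differentiate \eqref{sigma}, evaluate on $(Z_\al,\bar Z_\al)$,
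multiply by $-i\ep_\al$ and sum over $\al$. By \eqref{S3} the left hand
side gives $(m+2)\bar t=(m+2)t$, and by \eqref{S1} the right hand side
gives $R-mt$. Thus $t=R/(2m+2)$, and \eqref{Lee} follows from
\eqref{metric} and \eqref{sigma}. Finally, inserting $k$ into
\eqref{sigma} gives $d\ga(k)=m+2$, which proves the first claim.
\end{proof}

\subsection{The main theorem}\label{2.5}
Formula \eqref{Lee} is Lee's formula for the Fefferman metric of
$(N,\theta)$, see \cite[Theorem 5.1]{Lee}, and we have obtained it
without using any result on Fefferman spaces. It remains to pass to the
model of \cite{CG08}, in which the canonical complex structure is
defined. We recall it from sections 2.3--2.5 and 3.1 of that article.

Let $N$ be a non--degenerate CR manifold of signature $(p',q')$, with an
$(m+2)$nd root $\ce(1,0)$ of its anticanonical bundle. Its standard
tractor bundle $\ct_N$ has a Hermitian metric, a Hermitian connection,
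and a null complex line subbundle $\cl\cong\ce(-1,0)$.
\begin{itemize}
\item[(a)] These data induce the CR structure. That is, for a nowhere
vanishing section $x$ of $\cl$, the components of $\nabla x$ modulo $\cl$
span the annihilator of $H^{0,1}$, and $-i\langle\nabla x,x\rangle$ is a
positive contact form. (Positivity fixes the sign of the metric.)
\item[(b)] The Fefferman space $\pi:\tilde N\to N$ is the bundle of real
lines in $\cl$. Its normal standard tractor bundle is $\pi^*\ct_N$, with
the tautological real line, the real part of the metric, and the pullback
connection. The canonical complex structure $\tilde\J$ is multiplication
by $i$.
\end{itemize}

\begin{thm*}
Suppose that the standard tractor bundle of a conformal manifold
$(M,[g])$ of signature $(2p'+1,2q'+1)$ admits a parallel orthogonal
complex structure $\J$. Then each point of $M$ has a neighbourhood which
is conformally isometric to an open subset of the Fefferman space of a CR
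manifold $N$ of hypersurface type, non--degenerate of signature $(p',q')$
and equipped with a root $\ce(1,0)$. The isometry takes $\J$ to the
canonical complex structure $\tilde\J$.
\end{thm*}
\begin{proof}
Let $N$ be the CR manifold from Lemma \ref{2.3} and fix a unitary coframe
on it. This trivialises the canonical bundle, so a root $\ce(1,0)$
exists. Let $\tilde N$ be the resulting Fefferman space.

By (b), sections \ref{2.1}--\ref{2.4} apply to $(\tilde N,\tilde\J)$. A
nowhere vanishing section of the tautological line has the form
$\tilde X=u\,\pi^*x$ for a complex valued function $u$, so
$$
\nabla\tilde X\equiv u\,\pi^*\nabla x \mod \C\tilde X,\qquad
\langle\nabla\tilde X,\tilde X\rangle
=|u|^2\pi^*\langle\nabla x,x\rangle .
$$
By (a), the field $\tilde k$ is therefore tangent to the fibres of $\pi$,
and Lemma \ref{2.3} returns the given CR structure on $N$.

Apply Proposition \ref{2.4} to $M$ and to $\tilde N$ with the same
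unitary coframe. Normalise $\ga$ and $\tilde\ga$ to vanish at the given
point of $M$ and at a point of $\tilde N$ over its image in $N$. Both
metrics are given by \eqref{Lee}, so
$\Phi=(\pi,\tilde\ga)^{-1}\circ(\psi,\ga)$ is a local isometry, and it
takes $k$ to $\tilde k$.

Use $\Phi$ to identify the normal tractor bundles. Since the metrics
agree, $\tilde X=\pm X$, and \eqref{scale} gives
$\J X=\nabla_kX=\tilde\J X$. So the parallel skew endomorphism
$\J-\tilde\J$ annihilates $X$, hence $\nabla X$, and hence the hyperplane
$\ct^0$. A skew endomorphism of rank at most one is zero, so
$\J=\tilde\J$.
\end{proof}

\section{The invariant form of Sparling's criterion}\label{3}
The tensorial characterisation in \cite[section 3]{CG10} rests on the
main theorem and on the following statement, which is deduced there from
the theory of BGG sequences. It can also be proved by differentiating $X$
twice. Let $M$ be a connected conformal manifold of dimension $n\geq3$,
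and let $X$, $g$ and $Y$ be as at the start of \ref{2.1}. Coupling
$\nabla$ to the Levi--Civita connection and writing $\Rho$ for the
Schouten tensor, we have
\begin{equation}\label{hess}
\nabla_a\nabla_bX=-\Rho_{ab}X-g_{ab}Y.
\end{equation}
A skew endomorphism $s$ of $\ct$ has an underlying vector field $k$,
defined by $sX=\nabla_kX+fX$ for some function $f$.

\begin{prop*}
If $s$ is parallel and $k$ is isotropic, then $s^2=\la\id$ for a constant
$\la$, and
\begin{equation}\label{lambda}
\la=\tfrac1{n^2}(\nabla_ak^a)^2-\Rho_{ab}k^ak^b
-\tfrac1nk^a\nabla_a\nabla_bk^b.
\end{equation}
\end{prop*}
\begin{proof}
The endomorphism $s^2$ is symmetric and parallel, and
$h(s^2X,X)=-g(k,k)=0$. Differentiating shows that $s^2X$ is orthogonal to
$\ct^0$, so $s^2X=\la X$ for a function $\la$. Differentiating this twice
and using \eqref{hess}, we get
$$
-g(\xi,\xi)(s^2-\la)Y\equiv2\,d\la(\xi)\nabla_\xi X \mod\ct^1 .
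$$
Taking two independent non--isotropic vectors $\xi$ shows that
$(s^2-\la)Y\in\ct^1$, and hence $d\la=0$. So $s^2-\la$ is parallel and
annihilates $X$. As $X$ and its first two derivatives span $\ct$, we get
$s^2=\la\id$.

Next, differentiating $sX=\nabla_kX+fX$ gives
$$
s\nabla_\xi X=\nabla_{\nabla_\xi k+f\xi}X
+\big(df(\xi)-\Rho(\xi,k)\big)X-g(\xi,k)Y.
$$
Since $s$ is skew, $g(\nabla_\xi k+f\xi,\xi)=0$, and so
$f=-\frac1n\nabla_ak^a$. Therefore
$\la=h(s\nabla_kX+fsX,Y)=df(k)-\Rho(k,k)+f^2$, which is \eqref{lambda}.
\end{proof}

\begin{cor*}
Let $k$ be an isotropic conformal Killing field which inserts trivially
into the Weyl tensor and into the form indices of the Cotton tensor. Then
the right hand side of \eqref{lambda} is constant. If it is negative,
then $M$ is locally conformally isometric to a Fefferman space, with $k$
tangent to the fibres.
\end{cor*}
\begin{proof}
By \cite[Proposition 2.2]{Gover}, a conformal Killing field with these
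two curvature properties underlies a parallel skew endomorphism $s$, so
the Proposition applies. If $\la<0$, then $s/\sqrt{-\la}$ is a parallel
orthogonal complex structure. Its existence forces the signature to be of
the form $(2p'+1,2q'+1)$, and we apply Theorem \ref{2.5}.
\end{proof}

\end{document}
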